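\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\pair}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\res}{res}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[The B-twisted sigma model and a K\"ahler identity]{On the quantization of the B-twisted sigma model and a K\"ahler identity}
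\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Q.~Li and S.~Li that the obstruction to quantizing the B-twisted topological sigma model in genus $g$ is $(2-2g)c_1(X)$, and that a holomorphic volume form on the target $X$ determines a quantization. By a K\"ahler identity on the source surface, the propagator is a commutator with $d^c$. One integration by parts then reduces the ultraviolet estimates to H\"older's inequality for trace ideals, and the anomaly is found by differentiating a determinant. The argument treats all genera and all metrics at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic prediction of mirror symmetry physics is that the B-twist of a supersymmetric $\sigma$-model is consistent only on Calabi-Yau targets. Costello \cite{Co-SUSY} formulated the B-model as a perturbative field theory of AKSZ type \cite{AKSZ} near the constant maps. Q.~Li and S.~Li \cite{LL} then proved the prediction within the effective Batalin-Vilkovisky (BV) formalism of \cite{Co-book}. The purpose of this paper is to give a simpler proof of their result, \cite[Theorem 1.1]{LL}. We keep their gauge fixing, regularization and notion of quantization, and we use none of their lemmas.

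\medskip
\noindent\textbf{Notations}: $X$ is a complex manifold of dimension $n$, not necessarily compact or K\"ahler, and $T_X$ is its holomorphic tangent bundle. $\Sigma$ is a closed Riemann surface of genus $g$. Smooth complex differential forms are denoted by $(\A_X,d_X)$ and $(\A_\Sigma,d)$. Commutators are graded, and the Koszul sign rule is applied with respect to total degree. As in \cite{LL}, $c_1(X)$ is taken in $H^1(X,\Omega^1_{cl})$, where $\Omega^1_{cl}$ is the sheaf of closed holomorphic $1$-forms, and the universal factor $\pm2\pi\sqrt{-1}$ in its normalization is suppressed.

\subsection{Calabi-Yau model}
The complex structure of $X$ is encoded in a curved $L_\infty$-algebra $\g_X$. It amounts to a connection $\nabla$ on $T_X$ and a $1$-form $v$ on $X$ valued in formal vector fields along the fibers of $T_X$. The fields $\alpha,\beta$ are forms on $\Sigma$ valued in $T_X$ and $T_X^\vee[1]$, and the interaction is $\pair{\beta,v(\alpha)}=\int_\Sigma\beta_i\,v^i(\alpha)$. Fix any conformal metric on $\Sigma$, and let $\Eu$ be its Euler form, so that $\int_\Sigma\Eu=2-2g$.

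\begin{thm}[Theorem \ref{thm:obstruction}, Theorem \ref{thm:correction}]\label{thm:main}
For the B-twisted $\sigma$-model of maps from $\Sigma$ to $X$, no counterterms are needed, and the following hold.
\begin{enumerate}
\item The obstruction class is $[\Eu]\otimes c_1(X)\in H^2_{dR}(\Sigma)\otimes H^1(X,\Omega^1_{cl})$. A quantization exists if and only if $(2-2g)c_1(X)=0$.
\item A holomorphic volume form $\Omega_X$ determines a canonical quantization, given by the closed formula \eqref{eq:final}.
\end{enumerate}
\end{thm}

The proof has three steps. First, the Feynman graphs are summed exactly. If $P$ is the propagator, the trees give the change of variables $a=\alpha+Pv(a)$, and the wheels give $\sum_k\frac1k\Str(PA)^k$, where $A$ is the Jacobian matrix of $v$. Second, the cut-off is removed. The operator $P$ has order $-1$, so on a surface a product of two propagators just fails to be of trace class. But $P=-[d^c,G]$ with $G$ of order $-2$, and under the supertrace $d^c$ can be moved onto the smooth factors $A$. This gains the missing order (Proposition \ref{prop:trace}). Third, the anomaly is the derivative of the sum of wheels along the classical differential (Proposition \ref{prop:anomaly}).

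The proof in \cite{LL} is written out for the hyperbolic metric. It estimates wheels by means of the explicit heat kernel and Wick expansions (Section 3.3.1 and Appendices A, B there). It also uses a general graphical formula for one-loop anomalies (Appendix C), a $D$-module computation of the obstruction complex (Section 3.3.2), and a comparison of BV operators on jet bundles (Section 3.3.4 and Appendix D). None of this is needed here. Beyond the construction of $\g_X$ and Costello's general renormalization theorem, on which \cite{LL} also rests, we quote only textbook facts: a K\"ahler identity, Weyl's law, the leading heat coefficients on the diagonal, and H\"older's inequality.

Other methods are known for related theories. Finiteness and anomalies of topological-holomorphic theories on flat space are treated in \cite{GRW,WW}. Wang and Yan \cite{WY} treat holomorphic theories on closed real-analytic K\"ahler manifolds by compactifying the space of Schwinger parameters, and point out that their strategy also applies to topological theories. For the Poisson $\sigma$-model, the analogous roles of the Euler characteristic and of a volume form appear in \cite{BZ,CF,BCM}, where the last two papers work with configuration space integrals. Our proof involves no compactification and no estimate of a kernel off the diagonal.

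Several of the ingredients are borrowed. Effective actions made of trees and supertraces are familiar from BF and cotangent theories \cite{Mnev,Co-CS}. The change of variables is Kuranishi's, and Lemma \ref{lem:RG} is a form of Lagrange--Good inversion (compare \cite{Ab}). The symmetry which kills the two-vertex anomaly is in \cite[Appendix B]{LL}, and a related loop cancellation is in \cite{LMY}. The formula for the quantum correction is also due to \cite{LL}. Rabinovich \cite{Ra} detects the axial anomaly on constant fields, as we do for ours. Integration by parts in wheels is common in holomorphic gauges \cite{GW}. Finally, the flat model of our K\"ahler identity is $d\arg z=d^c\log|z|$, and trading angles for logarithms goes back to Kontsevich's vanishing lemma \cite{Ko}. The step that we have not seen elsewhere is the use of $d^c$ to bring the heat kernel wheels on a closed surface into the trace class.

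\section{The classical theory}
This section recalls the model of \cite{Co-SUSY,LL}, written in terms of the vector field $v$.

\subsection{The space $X_{\bar\pa}$}
Choose formal holomorphic maps $\rho_x:T_xX\to X$, depending smoothly on $x\in X$, with $\rho_x(0)=x$ and with derivative the identity at $0$. They identify the de Rham complex of the jet bundle of $\OO_X$ with
$$
C^*(\g_X)=\A_X\otimes\widehat{\Sym}(T_X^\vee),
$$
which is locally $\A_X[[y^1,\dots,y^n]]$. The resulting differential $d_{CE}$ is a derivation extending $d_X$, and Taylor expansion $f\mapsto\rho^*f$ makes $C^*(\g_X)$ a resolution of $\OO_X$. By definition $d_{CE}$ is the curved $L_\infty$-structure on $\g_X=\A_X\otimes T_X[-1]$, and $X_{\bar\pa}=(X,\g_X)$ \cite{Ka,Co-CS}.

The part of $d_{CE}$ that preserves the degree in $y$ is given by a connection $\nabla=l_1$ on $T_X$. Thus
$$
d_{CE}=\nabla+v^i(y)\frac{\pa}{\pa y^i},\qquad v^i\in\A^1_X[[y]],
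$$
and the Taylor coefficients of $v$ are the operations $l_k$, $k\neq1$. Since $v$ is a $1$-form on $X$, any product of more than $2n$ of its coefficients vanishes. All series in powers of $v$ below are therefore finite.

Let $\Theta=\nabla^2$ be the curvature. Any derivation extending $d_X$ will act on tensor-valued expressions by coupling it to $\nabla$. We regard $y$ and $v$ as $T_X$-valued, so that $\nabla y=0$. A prime denotes the derivative in $y$. In particular $v'=(\pa v^i/\pa y^j)$ is a matrix with odd entries, and we put $\dv v=\tr v'$.

For a holomorphic volume form $\Omega$ on an open subset of $X$, define $b_\Omega\in C^0(\g_X)$ and $\theta_\Omega\in\A^1_X$ by
$$
\rho_x^*\Omega=e^{b_\Omega}\,\Omega_x,\quad b_\Omega|_{y=0}=0,\qquad\nabla\Omega=\theta_\Omega\otimes\Omega .
$$
Here $\Omega_x$ is viewed as a constant form on $T_xX$.

\begin{lem}\label{lem:target}
We have
\begin{gather}
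d_{CE}\,y=v,\qquad d_{CE}\,v=\Theta y,\qquad d_{CE}\,v'=(v')^2+\Theta,\label{eq:structure}\\
\dv v+d_{CE}\,b_\Omega=-\theta_\Omega.\label{eq:volume}
\end{gather}
\end{lem}
\begin{proof}
The first identity is the definition of $v$. The second holds because $d_{CE}^2=\Theta$ on $T_X$-valued expressions. The Leibniz rule gives $(d_{CE}f)'=d_{CE}f'+(-1)^{|f|}f'v'$, and the case $f=v$ is the third identity.

Locally $\Omega=dz^1\wedge\dots\wedge dz^n$ for suitable holomorphic coordinates. The vector $f=(\rho^*z^i)$ is $d_{CE}$-closed, so $d_{CE}f'=-f'v'$ and $d_{CE}\det f'=-(\dv v)\det f'$. Since $\det f'=e^{b_\Omega}\Omega$, this is \eqref{eq:volume}.
\end{proof}

The reduced complex $C^*_{red}(\g_X)=C^*(\g_X)/\A_X$ is a fine resolution of $\OO_X/\C$, and $\pa:\OO_X/\C\to\Omega^1_{cl}$ is an isomorphism. Its global sections therefore compute $H^*(X,\Omega^1_{cl})$.

\begin{cor}\label{cor:c1}
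The element $\dv v$ is a cocycle in $C^1_{red}(\g_X)$, and it represents $c_1(X)$.
\end{cor}
\begin{proof}
Choose holomorphic volume forms $\Omega_i$ on the members of an open cover. By \eqref{eq:volume}, the $-b_{\Omega_i}$ are local primitives of $\dv v$ in the reduced complex. If $\Omega_j=e^h\Omega_i$ locally, then $b_{\Omega_j}-b_{\Omega_i}=\rho^*h-h\equiv\rho^*h$ modulo $\A_X$. Hence $\dv v$ corresponds to the \v{C}ech cocycle $\pa\log(\Omega_j/\Omega_i)$, which defines $c_1(X)$.
\end{proof}

\subsection{Classical action functional}
The space of fields and its subspace of $\alpha$-fields are
$$
\E=\A_\Sigma\otimes(\g_X[1]\oplus\g_X^\vee),\qquad\tilde\E=\A_\Sigma\otimes\g_X[1].
$$
Let $\OO(\E)$ and $\OO(\tilde\E)$ be the algebras of $\A_X$-valued formal functionals, whose Taylor coefficients are distributions on powers of $\Sigma$. Elements of $\A_X$ are called constants.

We write functionals in terms of the universal fields $\alpha$ and $\beta$. These are forms on $\Sigma$ with coefficients in $\OO(\E)$, valued in $T_X$ and $T_X^\vee$, of total degrees $0$ and $1$. Taylor coefficients are recovered by substituting for $\alpha,\beta$ finite sums of smooth forms with auxiliary graded parameters as coefficients.

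For a $T_X$-valued form $\xi$ depending on $\alpha$, put $\pair{\beta,\xi}=\int_\Sigma\beta_i\xi^i$. Let $\pa_\xi$ be the $\A_X$-linear derivation with $\pa_\xi\alpha=\xi$ and $\pa_\xi\beta=0$. The Jacobian $D\xi$ is the operator defined by $(D\xi)\zeta=\pa_\zeta\xi$ for even $\zeta$.

\begin{defn}
The free part of the theory is the operator $Q=d+\nabla$ on $\E$. It acts dually on $\OO(\E)$, as the derivation extending $d_X$ with $Q\alpha=-d\alpha$ and $Q\beta=-d\beta$. The interaction and the curving functional are
$$
I_{cl}=\pair{\beta,v(\alpha)},\qquad F_{l_1}=\pair{\beta,\Theta\alpha}.
$$
\end{defn}

\subsection{Classical master equation}
On $\OO(\tilde\E)$ the classical differential $Q+\{I_{cl},-\}$ is
$$
s=Q+\pa_{v(\alpha)}.
$$
We have $(s+d)\alpha=v(\alpha)$, so the chain rule gives
\begin{equation}\label{eq:CME}
(s+d)\,f(\alpha)=(d_{CE}f)(\alpha)
\end{equation}
for every, possibly tensor-valued, $f\in C^*(\g_X)$. In particular $s^2=0$. The case $f=v$ is the classical master equation $QI_{cl}+\frac12\{I_{cl},I_{cl}\}+F_{l_1}=0$.

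\begin{defn}
The reduced deformation-obstruction complex $\widetilde{Ob}$ consists of the local functionals in $\OO(\tilde\E)$ modulo constants, with differential $s$.
\end{defn}

\section{Quantization}
The estimates are all contained in Section \ref{sec:reg}. Section \ref{sec:eff} recalls the definition of a quantization, and Section \ref{sec:quant} proves Theorem \ref{thm:main}.

\subsection{Regularization}\label{sec:reg}
\subsubsection{Effective propagator}
The gauge fixing operator is $d^*$, and $H=[d,d^*]$ is the Laplacian on $\A_\Sigma$. Let $\Lambda$ be the adjoint of multiplication by the area form. For $0\leq\ep<L<\infty$ put
$$
K_t=e^{-tH},\qquad P_\ep^L=d^*\int_\ep^LK_t\,dt,\qquad G_\ep^L=\Lambda\int_\ep^LK_t\,dt .
$$
The propagator $P_\ep^L$ lowers the form degree by one, and
\begin{equation}\label{eq:homotopy}
[d,P_\ep^L]=K_\ep-K_L,\qquad(P_\ep^L)^2=0 .
\end{equation}

The operator $d^c=\sqrt{-1}(\bar\pa-\pa)$ is a square-zero derivation of $\A_\Sigma$. Every conformal metric on $\Sigma$ is K\"ahler, so $d^c$ commutes with $H$ and $d^*=[\Lambda,d^c]$. Consequently
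\begin{equation}\label{eq:kahler}
P_\ep^L=-[d^c,G_\ep^L],\qquad[d^c,P_\ep^L]=[d^c,K_t]=0,\qquad[d^c,\phi]=d^c\phi,
\end{equation}
where a form $\phi$ is identified with the operator of multiplication by it.

A smoothing operator $T$ has a kernel $T(z,w)\in\A_{\Sigma\times\Sigma}$, defined by $(T\phi)(z)=\int_wT(z,w)\phi(w)$. Its supertrace is $\Str T=\int_\Sigma T(z,z)$. By Stokes' theorem, the kernels of $[d,T]$ and $[d^c,T]$ are obtained by applying the operators $d$ and $d^c$ of $\Sigma\times\Sigma$ to $T(z,w)$, and both commutators have supertrace zero.

For $\ep>0$ the kernel of $G_\ep^L$ is the symmetric function $\int_\ep^Lk_t(z,w)\,dt$, where $k_t$ is the scalar heat kernel. The kernel $-d^cG_\ep^L(z,w)$ of $P_\ep^L$ is therefore symmetric as well. We will use the classical asymptotics \cite{MS,BGV}
\begin{equation}\label{eq:heat}
k_t(z,z)=\frac1{4\pi t}+O(1),\qquad K_t(z,z)\to\Eu\qquad(t\to0),
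\end{equation}
both uniform on $\Sigma$.

\subsubsection{The trace estimate}
Let $\|\cdot\|_p$ be the Schatten norms of operators on $L^2$ forms. We recall three facts \cite{Simon}. Multiplication by a bounded operator is continuous in each of these norms. H\"older's inequality gives $\|BC\|_1\leq\|B\|_{3/2}\|C\|_3$. Finally, if $T_\ep$ is uniformly bounded and tends to $0$ strongly, and $N_\ep$ converges in $\|\cdot\|_1$, then
\begin{equation}\label{eq:strong}
\Str(T_\ep N_\ep)\to0,
\end{equation}
as one sees by approximating $\lim N_\ep$ by operators of finite rank.

Put $f_\ep(\lambda)=\int_0^\ep e^{-t\lambda}dt\leq\min(\ep,\lambda^{-1})$. We have $G_0^\ep=\Lambda f_\ep(H)$ and $P_0^\ep=d^*f_\ep(H)$. The operators $\Lambda$ and $d^*f_\ep(H)^{1/2}$ have norm at most $1$, the latter because $dd^*\leq H$. The eigenvalues $\lambda_j$ of $H$ grow linearly in $j$ by Weyl's law. Hence
$$
\|G_0^\ep\|_{3/2}^{3/2},\ \|P_0^\ep\|_3^3\ \leq\ \sum_j\min(\ep,\lambda_j^{-1})^{3/2},
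$$
and the right side is finite and tends to $0$ with $\ep$. Therefore
\begin{equation}\label{eq:schatten}
G_\ep^L\to G_0^L\ \text{ in }\|\cdot\|_{3/2},\qquad P_\ep^L\to P_0^L\ \text{ in }\|\cdot\|_3 .
\end{equation}
Since $P_0^\ep$ commutes with $H$, it also tends to $0$ in operator norm on every Sobolev space.

\begin{prop}\label{prop:trace}
Let $A$ be a square matrix of odd elements of $\A_\Sigma\otimes\mathcal R$, where $\mathcal R$ is a graded commutative algebra, and let $\Str$ include the matrix trace. Fix $L>0$ and $k\geq1$. As $\ep\to0$,
\begin{enumerate}
\item $\Str\big((P_\ep^LA)^k\big)$ converges, uniformly when the forms occurring in $A$ range over $C^1$-bounded sets;
\item $\Str\big((K_\ep-1)A(P_\ep^LA)^k\big)$ tends to $0$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $P=P_\ep^L$ and $G=G_\ep^L$. Suppose first that $k\geq2$. Both expressions are linear combinations, with coefficients independent of $\ep$, of terms
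$$
\Str(T\phi_0P\phi_1P\phi_2\cdots P\phi_k),\qquad\phi_j\in\A_\Sigma,
$$
where $T=1$ in (1) and $T=K_\ep-1$ in (2). Expand $\Str[d^c,\,T\phi_0G\phi_1P\phi_2\cdots P\phi_k]=0$ using \eqref{eq:kahler}. This writes each term as a signed sum of $k+1$ terms
$$
\Str(T\psi_0G\psi_1P\psi_2\cdots P\psi_k),\qquad\psi_j\in\{\phi_j,\,d^c\phi_j\}.
$$
By \eqref{eq:schatten} and H\"older's inequality, $\psi_0G\psi_1P\psi_2\cdots P\psi_k$ converges in trace norm, uniformly for bounded $\psi_j$. This proves (1), and (2) follows from \eqref{eq:strong}.

Now let $k=1$. The same integration by parts, together with $\int_\Sigma d^c\phi=0$, gives
$$
\Str(P\phi)=\Str\big(G\,(d^c\phi)\big)=\int_\ep^Ldt\int_\Sigma\Big(k_t(z,z)-\frac1{4\pi t}\Big)d^c\phi .
$$
So (1) follows from \eqref{eq:heat}. For (2), let $0<\eta<\ep$. By \eqref{eq:homotopy} and \eqref{eq:kahler},
$$
\Str\big((K_\ep-K_\eta)APA\big)=\pm\int_{\Sigma\times\Sigma}dd^cG_\eta^\ep(z,w)\;d^cG(z,w)\;\tr\big(A(z)A(w)\big).
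$$
Exchanging $z$ and $w$ preserves the orientation and the first two factors. It reverses the sign of the third, because the entries of $A$ are odd. The integral is therefore zero. Letting $\eta\to0$ and using \eqref{eq:strong}, we get $\Str((K_\ep-1)APA)=0$ for every $\ep$.
\end{proof}

\subsection{Effective renormalization}\label{sec:eff}
\subsubsection{Renormalization group flow}
For a smoothing operator $T$ on $\A_\Sigma$, let $\frac\pa{\pa T}$ be the second order operator on $\OO(\E)$ that contracts one $\alpha$ with one $\beta$ by the kernel of $T\otimes\mathrm{Id}_{T_X}$. The BV Laplacian at scale $L$ is $\Delta_L=\frac\pa{\pa K_L}$, and the bracket $\{-,-\}_L$ is its failure to be a derivation. The renormalization group flow $W(P_\ep^L,-)$, that is, the sum over connected graphs, is characterized by
$$
e^{W(P_\ep^L,I)/\hbar}=e^{\hbar\,\pa/\pa P_\ep^L}\,e^{I/\hbar}.
$$
The next lemma is the Leibniz rule. We fix the signs in $\frac\pa{\pa T}$ and check them in Appendix \ref{app}.

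\begin{lem}\label{lem:contraction}
Let $\Phi=\hbar^{-1}\pair{\beta,\xi}+\varphi$, where $\xi$ is odd, $\varphi$ is even, and both depend only on $\alpha$. Then
$$
e^{-\Phi}\,\hbar\frac\pa{\pa T}\,e^\Phi=\pa_{T\xi}\Phi+\Str(T\,D\xi).
$$
\end{lem}

\subsubsection{Quantum master equation}
To account for the curving, $Q$ is replaced at scale $L$ by $Q_L=Q-\Theta P_0^L$. On functionals this means
$$
Q_L\alpha=-d\alpha+\Theta P_0^L\alpha,\qquad Q_L\beta=-d\beta+\Theta P_0^L\beta .
$$
The curvature is skew for the pairing of $T_X^\vee$ with $T_X$. Also $\pair{P_0^L\beta,\xi}=-\pair{\beta,P_0^L\xi}$, because the kernel of the propagator is odd and symmetric. With Stokes' theorem this gives
\begin{equation}\label{eq:QL}
Q_L\pair{\beta,\xi}=-\pair{\beta,(Q_L+d-\Theta P_0^L)\xi}.
\end{equation}
For a functional $I$ put
$$
\mathcal M_L(I)=e^{-I/\hbar}\Big(Q_L+\hbar\Delta_L+\frac{F_{l_1}}\hbar\Big)e^{I/\hbar}.
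$$

\begin{rmk}
The signs and factorials attached to the $l_k$ in \cite{LL} are absorbed in $v$. The term $l_1^2P_0^L$ of $Q_L$ is written there with a plus sign. In our conventions its sign is forced: $Q_L^2$ must equal $\Theta K_L$ on $\E$ in order to cancel $\{F_{l_1},-\}_L$.
\end{rmk}

By an \emph{interaction} we mean an element of $\OO(\E)[[\hbar]]$ of degree $0$ which is at least cubic modulo $\hbar$ and $\A_X^{>0}$.

\begin{defn}[\cite{Co-book,LL}]\label{def:quant}
A quantization is a family of interactions $\{I[L]\}_{L>0}$ such that:
\begin{enumerate}
\item $I[L]=W(P_\ep^L,I[\ep])$ for $0<\ep<L$;
\item each Taylor coefficient of $I[L]$ has a small $L$ asymptotic expansion in local functionals;
\item modulo $\hbar$, $I[L]\to I_{cl}$ as $L\to0$;
\item $\mathcal M_L(I[L])=R$ for some $R\in\A_X[[\hbar]]$ independent of $L$.
\end{enumerate}
\end{defn}

Conditions (1)--(3) are governed by the following general theorem. It does not say whether counterterms vanish, and it does not concern the quantum master equation (4).

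\begin{thm}[{\cite[Chapter 2]{Co-book}}]\label{thm:costello}
Fix a renormalization scheme. The families satisfying (1) and (2) are exactly the families $\lim_{\ep\to0}W(P_\ep^L,I-I^{CT}(\ep))$, where $I$ is a local interaction. Here the counterterms $I^{CT}(\ep)$ are divisible by $\hbar$ and are obtained by successively subtracting singular parts. Modulo $\hbar$, the family tends to $I$ as $L\to0$.
\end{thm}

We use two consequences. If $I\equiv I_{cl}$ modulo $\hbar$ is local and $\lim_{\ep\to0}W(P_\ep^L,I)$ exists, then the counterterms vanish and this limit satisfies (1)--(3). Moreover, all families satisfying (1)--(3) agree modulo $\hbar$.

\subsection{Quantization}\label{sec:quant}
\subsubsection{The naive quantization}
Let $P$ be a multiple of $P_\ep^L$, with $\ep\geq0$. The substitution $\alpha\mapsto\alpha-Pv(\alpha)$ has no constant term, since $P$ kills $0$-forms. It is the identity modulo the nilpotent ideal $\A_X^{>0}$. So it has an inverse $\alpha\mapsto a=a_P$, obtained by finitely many iterations of
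\begin{equation}\label{eq:kuranishi}
a=\alpha+Pu,\qquad u:=v(a).
\end{equation}
Differentiating in $\alpha$ gives
\begin{equation}\label{eq:jacobian}
Da=(1-Pv'(a))^{-1},\qquad Du=v'(a)(1-Pv'(a))^{-1}.
\end{equation}
When $\ep>0$ we define the sum of wheels
$$
Z_P(\alpha)=\sum_{k\geq1}\frac1k\Str\big((Pv'(\alpha))^k\big)\in\OO(\tilde\E).
$$

\begin{lem}\label{lem:RG}
Let $P=P_\ep^L$ with $\ep>0$, and let $J\in\OO(\tilde\E)$ have degree $0$. Then
$$
W(P,I_{cl}+\hbar J)=\pair{\beta,v(a_P)}+\hbar\,(Z_P+J)(a_P).
$$
\end{lem}
\begin{proof}
Let $a=a_{tP}$, $u=v(a)$ and $\Phi_t=\hbar^{-1}\pair{\beta,u}+(Z_{tP}+J)(a)$. Differentiating $a=\alpha+tPv(a)$ in $t$ gives $\dot a=(Da)Pu=\pa_{Pu}a$. Hence
$$
\dot\Phi_t=\pa_{Pu}\Phi_t+\sum_{k\geq1}t^{k-1}\Str\big((Pv'(a))^k\big)=\pa_{Pu}\Phi_t+\Str(P\,Du).
$$
By Lemma \ref{lem:contraction} this says $\frac d{dt}e^{\Phi_t}=\hbar\frac\pa{\pa P}e^{\Phi_t}$. Since $e^{\Phi_t}$ is polynomial in $t$, it follows that $e^{\Phi_1}=e^{\hbar\,\pa/\pa P}e^{\Phi_0}$.
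\end{proof}

By Proposition \ref{prop:trace}(1), the Taylor coefficients of $Z_{P_\ep^L}$ converge as $\ep\to0$, uniformly on $C^1$-bounded sets of inputs. Call the limit $Z_L$. The Taylor coefficients of $a_{P_\ep^L}$ are finite compositions of propagators and wedge products, so they converge in the $C^\infty$ topology to those of $a_L:=a_{P_0^L}$. Together with Theorem \ref{thm:costello}, this proves:

\begin{cor}\label{cor:naive}
For $J\in\OO(\tilde\E)$ of degree $0$, the limit
\begin{equation}\label{eq:IJ}
I_J[L]:=\lim_{\ep\to0}W(P_\ep^L,I_{cl}+\hbar J)=\pair{\beta,v(a_L)}+\hbar\,(Z_L+J)(a_L)
\end{equation}
exists. If $J$ is local, this family satisfies (1)--(3) of Definition \ref{def:quant}.
\end{cor}

The case $J=0$ is the naive quantization $I_{naive}[L]$.

\subsubsection{Obstruction analysis}
Let $O_1[L]$ be the coefficient of $\hbar^0$ in $\mathcal M_L(I_{naive}[L])$. By definition, the obstruction is the class of $\lim_{L\to0}O_1[L]$ in $H^1(\widetilde{Ob})$. We need only one piece of this group, and it is detected on constant fields. Let
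$$
\res:\OO(\tilde\E)\to C^*(\g_X)
$$
be the substitution $\alpha=y$. It is a cochain map, because $s\alpha=-d\alpha+v(\alpha)$ and $y$ is constant on $\Sigma$.

\begin{lem}\label{lem:injective}
The formula $[\mu]\otimes[f]\mapsto\big[\int_\Sigma\mu\,f(\alpha)\big]$ defines an injection
$$
H^2_{dR}(\Sigma)\otimes H^1(X,\Omega^1_{cl})\hookrightarrow H^1(\widetilde{Ob}).
$$
\end{lem}
\begin{proof}
For a $2$-form $\mu$, the map $f\mapsto\int_\Sigma\mu f(\alpha)$ is a cochain map $C^*_{red}(\g_X)\to\widetilde{Ob}$ by \eqref{eq:CME}. If $\mu=d\nu$ and $d_{CE}f\in\A_X$, then \eqref{eq:CME} and Stokes' theorem give $\int_\Sigma\mu f(\alpha)=s\int_\Sigma\nu f(\alpha)$. So the map is well defined. It is injective because $\res\int_\Sigma\mu f(\alpha)=(\int_\Sigma\mu)f$.
\end{proof}

\subsubsection{Computation of the obstruction}
Define the local functional
$$
O_1=\int_\Sigma\Eu\cdot(\dv v)(\alpha).
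$$

\begin{prop}\label{prop:anomaly}
With $A=v'(\alpha)$, we have $sZ_L+\Str\big(K_LA(1-P_0^LA)^{-1}\big)=O_1$.
\end{prop}
\begin{proof}
Let $P=P_\ep^L$ with $\ep>0$, and put $M=(1-PA)^{-1}$. Consider the derivation $\delta=s+[d,-]$ of the algebra of operators with coefficients in $\OO(\tilde\E)$. By \eqref{eq:homotopy}, \eqref{eq:CME} and \eqref{eq:structure},
$$
\delta P=K_\ep-K_L,\qquad\delta A=A^2+\Theta .
$$
On smoothing operators $s\circ\Str=\Str\circ\,\delta$. Hence
$$
sZ_P=\Str\big(\delta(PA)M\big)=\Str\big((K_\ep-K_L)AM\big)-\Str(PA^2M)-\Str(\Theta PM).
$$
The last term vanishes, because $PM=P$ and $P$ lowers the form degree. By cyclicity, $\Str(PA^2M)=\Str(AMPA)=\Str(A(M-1))$. Therefore
$$
sZ_P+\Str(K_LAM)=\Str(K_\ep A)+\sum_{k\geq1}\Str\big((K_\ep-1)A(PA)^k\big).
$$
Let $\ep\to0$. The first term on the right is $\int_\Sigma K_\ep(z,z)\tr A$, which tends to $O_1$ by \eqref{eq:heat}. The sum tends to $0$ by Proposition \ref{prop:trace}(2). On the left, $s$ commutes with the limit, since each Taylor coefficient of $Z_P$ is a finite sum of fixed tensors on $X$ times convergent distributions.
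\end{proof}

\begin{prop}\label{prop:QME}
For every $J\in\OO(\tilde\E)$ of degree $0$, local or not,
$$
\mathcal M_L(I_J[L])=(O_1+sJ)(a_L).
$$
\end{prop}
\begin{proof}
Write $P=P_0^L$, $a=a_L$ and $u=v(a)$. Transport $s$ along the change of variables: let $s_L$ be the derivation of $\OO(\tilde\E)$ defined by $s_L(\varphi(a))=(s\varphi)(a)$. By \eqref{eq:CME} and \eqref{eq:structure},
$$
(s_L+d)a=u,\qquad(s_L+d)u=\Theta a .
$$
Apply $s_L+d$ to $\alpha=a-Pu$. Since $[d,P]=1-K_L$ and $Pa=P\alpha$, we obtain
$$
(s_L+d)\alpha=u-(1-K_L)u+P\Theta a=K_Lu+\Theta P\alpha .
$$
In other words, $s_L=Q_L+\pa_{K_Lu}$ on $\OO(\tilde\E)$. Lemma \ref{lem:contraction} with $T=K_L$, and \eqref{eq:QL}, now give
$$
\mathcal M_L(I_J[L])=-\frac1\hbar\pair{\beta,(s_L+d)u-\Theta Pu-\Theta\alpha}+(sZ_L+sJ)(a)+\Str(K_L\,Du).
$$
The first term is zero because $\Theta a=\Theta\alpha+\Theta Pu$. The rest equals $(O_1+sJ)(a)$ by \eqref{eq:jacobian} and Proposition \ref{prop:anomaly}.
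\end{proof}

\begin{thm}\label{thm:obstruction}
The obstruction class of the B-twisted $\sigma$-model is
$$
[O_1]=[\Eu]\otimes c_1(X)\in H^2_{dR}(\Sigma)\otimes H^1(X,\Omega^1_{cl})\subset H^1(\widetilde{Ob}).
$$
A quantization on $\Sigma$ exists if and only if $(2-2g)c_1(X)=0$. In particular, the model has a quantization in every genus if and only if $c_1(X)=0$.
\end{thm}
\begin{proof}
Proposition \ref{prop:QME} with $J=0$ gives $O_1[L]=O_1(a_L)$, and $a_L\to\alpha$ as $L\to0$. So the obstruction is $[O_1]$, which equals $[\Eu]\otimes c_1(X)$ by Corollary \ref{cor:c1} and Lemma \ref{lem:injective}.

If $(2-2g)c_1(X)=0$, this class vanishes, so $O_1+sJ\in\A_X$ for some local $J$. Then $I_J[L]$ is a quantization by Corollary \ref{cor:naive} and Proposition \ref{prop:QME}.

Conversely, let $I[L]=I^{(0)}+\hbar I^{(1)}+\cdots$ be any quantization, and fix $L$. By Theorem \ref{thm:costello}, $I^{(0)}=\pair{\beta,v(a_L)}$. Define $J\in\OO(\tilde\E)$ by $I^{(1)}|_{\beta=0}=(Z_L+J)(a_L)$. The coefficient of $\hbar^0$ in $\mathcal M_L(I[L])$ is
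$$
Q_LI^{(1)}+\{I^{(0)},I^{(1)}\}_L+\Delta_LI^{(0)}\in\A_X .
$$
Since $I^{(0)}$ is linear in $\beta$, the operator $Q_L+\{I^{(0)},-\}_L$ preserves the degree in $\beta$. The value of this expression at $\beta=0$ is therefore the same for $I[L]$ as for $I_J[L]$. Proposition \ref{prop:QME} then shows that $O_1+sJ\in\A_X$. Applying $\res$, we find
$$
(2-2g)\dv v+d_{CE}(\res J)\in\A_X .
$$
Thus $(2-2g)c_1(X)=0$ by Corollary \ref{cor:c1}.
\end{proof}

\subsubsection{One-loop quantum correction}
When $X$ carries a holomorphic volume form, \eqref{eq:volume} supplies a preferred primitive of $O_1$ modulo constants.

\begin{thm}\label{thm:correction}
Let $\Omega_X$ be a holomorphic volume form on $X$, and put $I_{qc}=\int_\Sigma\Eu\cdot b_{\Omega_X}(\alpha)$. Then $I[L]=\lim_{\ep\to0}W(P_\ep^L,I_{cl}+\hbar I_{qc})$ is a quantization, with $R=(2g-2)\theta_{\Omega_X}$. Explicitly,
\begin{equation}\label{eq:final}
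I[L]=\pair{\beta,v(a)}+\hbar\,Z_L(a)+\hbar\int_\Sigma\Eu\cdot b_{\Omega_X}(a),\qquad a=\alpha+P_0^Lv(a).
\end{equation}
\end{thm}
\begin{proof}
By \eqref{eq:CME} and \eqref{eq:volume},
$$
O_1+sI_{qc}=\int_\Sigma\Eu\cdot(\dv v+d_{CE}\,b_{\Omega_X})(\alpha)=(2g-2)\theta_{\Omega_X}.
$$
Now apply Corollary \ref{cor:naive} and Proposition \ref{prop:QME} with $J=I_{qc}$.
\end{proof}

\begin{rmk}
This quantization is canonical in the sense of \cite{LL}: once the classical theory and the gauge fixing are given, it depends on $\Omega_X$ alone, and not on a renormalization scheme. It has the $\C^\times$-symmetry imposed there, since its tree part is linear in $\beta$ and its one-loop part does not involve $\beta$. For a metric of constant curvature, $\Eu$ is $2-2g$ times the area form of total mass one. In that case $I_{qc}$ is the correction of \cite[Section 3.3.4]{LL}, with $B=(2-2g)b_{\Omega_X}$.
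\end{rmk}

\appendix
\section{Proof of Lemma \ref{lem:contraction}}\label{app}
Let $\psi_m$ run over the products of a local frame of $T_X$ with a basis of homogeneous eigenforms of $H$, and let $|m|$ be the parity of $\psi_m$. Write
$$
\alpha=\sum_mq^m\psi_m,\qquad p_m=\pair{\beta,\psi_m},\qquad T\psi_m=\sum_lT^l_m\psi_l .
$$
Then $q^m$ has parity $|m|$ and $p_m$ has parity $|m|+1$. With left derivatives, our convention for the contraction is
$$
\frac\pa{\pa T}=\sum_{l,m}(-1)^{|T||p_m|}\,T^l_m\,\frac\pa{\pa p_m}\frac\pa{\pa q^l}.
$$
The sum converges on each Taylor coefficient, because $T$ is smoothing.

For odd $\xi=\sum\xi^m\psi_m$ we have $\pair{\beta,\xi}=\sum p_m\xi^m$, so $\hbar\,\pa\Phi/\pa p_m=\xi^m$. The components of $T\xi$ are $(T\xi)^l=\sum_m(-1)^{|T||p_m|}T^l_m\xi^m$. Since $\Phi$ is even,
$$
\hbar\,e^{-\Phi}\frac\pa{\pa p_m}\frac\pa{\pa q^l}e^\Phi=\xi^m\frac{\pa\Phi}{\pa q^l}+(-1)^{|l||p_m|}\frac{\pa\xi^m}{\pa q^l}.
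$$
If $T^l_m\neq0$, then $|p_m|\equiv|l|+|T|+1$, and so $|l||p_m|\equiv|l||T|$ modulo $2$. Summing, we get
$$
e^{-\Phi}\,\hbar\frac\pa{\pa T}\,e^\Phi=\pa_{T\xi}\Phi+\sum_l(-1)^{|l||T|}\frac{\pa(T\xi)^l}{\pa q^l}.
$$
The operator $T\,D\xi=D(T\xi)$ has parity $|T|+1$. By the Koszul rule its $l$-th diagonal entry is $(-1)^{|l|(|T|+1)}\pa(T\xi)^l/\pa q^l$. The last sum is therefore $\Str(T\,D\xi)$. \qed

\end{document}
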